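\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lmax}{\mathcal{L}_{\max}}
\newcommand{\Lave}{\mathcal{L}_{\mathrm{ave}}}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\nb}[1]{\|#1\|_{\bullet}}

\begin{document}

\title{Canonical Correlation Analysis through Regression:\\ A Short Proof of the Sharp Subspace Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Li bounded the risk of sample canonical correlation analysis (CCA) under two principal-angle losses. Their leading term involves only one of the two dimensions and carries the sharp factor $(1-\lambda_k^2)(1-\lambda_{k+1}^2)/(\lambda_k-\lambda_{k+1})^2$. We give a short proof of this theorem. Regressing one data matrix on the other gives an exact linear equation for the estimation error. The triangle inequality bounds its solution, and two Gaussian matrices control its right-hand side. There is no perturbation expansion, no Hadamard product, and no case distinction on the size of the correlations. The only result quoted from probability is the standard bound on the extreme singular values of a Gaussian matrix. A brief additional argument removes the remainder terms, and so answers a question of Ma and Li about the case $\lambda_k=1$.
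\end{abstract}

\section{Introduction}

Canonical correlation analysis \citep{hotelling} summarizes the dependence between two random vectors by a few pairs of linear combinations. When these combinations serve as features for prediction, only their span matters. \citet{mali} determined how accurately sample CCA recovers this span from Gaussian data. The purpose of this paper is to reach their main result, the upper bound, by a much shorter route.

\subsection{Population and Sample CCA}

Let $x\in\R^{p_1}$ and $y\in\R^{p_2}$ be jointly Gaussian with mean zero, invertible covariance matrices $\Sigma_x,\Sigma_y$, and cross-covariance $\Sigma_{xy}$. The \textbf{canonical correlations} $\lambda_1\ge\lambda_2\ge\cdots$ are the singular values of $\Sigma_x^{-1/2}\Sigma_{xy}\Sigma_y^{-1/2}$, with $\lambda_i=0$ for $i>p_1\wedge p_2$. Multiplying the left singular vectors by $\Sigma_x^{-1/2}$ gives the \textbf{canonical loadings} $\phi_i$, and the $\phi_i^\top x$ are the \textbf{canonical variables}.

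Given $n$ independent observations, the sample versions $\hl_i,\widehat\phi_i$ are defined in the same way from the sample second-moment matrices $\hS_x,\hS_y,\hS_{xy}$. (Centering the data amounts to replacing $n$ by $n-1$.) Thus $\hP=[\widehat\phi_1,\dots,\widehat\phi_k]$ and $\hL=\diag(\hl_1,\dots,\hl_k)$ give the $k$ leading solutions of the generalized eigenvalue problem
\begin{equation}\label{eq:cca}
\hS_{xy}\hS_y^{-1}\hS_{xy}^\top\hP=\hS_x\hP\hL^2,\qquad \hP^\top\hS_x\hP=I_k .
\end{equation}

\subsection{Principal angles and losses}

Hold the sample fixed, and let $\theta_1\ge\dots\ge\theta_k$ be the principal angles, in the covariance inner product, between the spans of $(\phi_i^\top x)_{i\le k}$ and $(\widehat\phi_i^\top x)_{i\le k}$. The losses of \citet{mali} are
\[
\Lmax=\sin^2\theta_1,\qquad \Lave=\frac1k\sum_{i=1}^k\sin^2\theta_i .
\]
They satisfy $0\le\Lave\le\Lmax\le1$.

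\subsection{Notation and Organization}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. A statement about $\nb{\cdot}$ holds for each of these two matrix norms; for example, $\nb{ABC}\le\|A\|\nb{B}\|C\|$. The relation $\lesssim$ hides a universal constant, and $\preceq$ is the positive semidefinite order. Throughout,
\[
m=p_1+p_2,\qquad \Delta=\lambda_k-\lambda_{k+1},\qquad d_i=\sqrt{1-\lambda_i^2},\qquad
R=\frac{d_k^2d_{k+1}^2}{\Delta^2}.
\]
Section~\ref{sec:theory} states the results and Section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:proof} contains the entire proof of the main theorem. Section~\ref{sec:extra} proves the refinement, on which the main theorem does not depend.

\section{Theory}\label{sec:theory}

Fix $k$ with $\lambda_k>\lambda_{k+1}$. No ordering of $p_1$ and $p_2$ is assumed, so the bounds for the canonical variables of $y$ follow by symmetry.

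\begin{theorem}[Upper bound]\label{thm:main}
There is a universal constant $C_0$ such that, whenever $n\ge p_1+p_2$,
\begin{align*}
\E\Lmax&\le C_0\left[\frac{(1-\lambda_k^2)(1-\lambda_{k+1}^2)}{(\lambda_k-\lambda_{k+1})^2}\,\frac{p_1}{n}+\frac{(p_1+p_2)^2}{n^2(\lambda_k-\lambda_{k+1})^4}\right],\\
\E\Lave&\le C_0\left[\frac{(1-\lambda_k^2)(1-\lambda_{k+1}^2)}{(\lambda_k-\lambda_{k+1})^2}\,\frac{p_1-k}{n}+\frac{(p_1+p_2)^2}{n^2(\lambda_k-\lambda_{k+1})^4}\right].
\end{align*}
\end{theorem}

This contains Theorem 2.1 of \citet{mali}, which has a further term $e^{-\gamma(p_1\wedge p_2)}$ in each bracket. The same method also disposes of the second-order term.

\begin{theorem}[Upper bound without remainder]\label{thm:extra}
There are universal constants $C,C_0$ such that $\E\Lmax\le C_0R\,(p_1+p_2)/n$ whenever $n\ge C(p_1+p_2)$. If in addition
\begin{equation}\label{eq:size}
n\ge C(p_1+p_2)\frac{(1-\lambda_{k+1}^2)^2}{(\lambda_k-\lambda_{k+1})^2},
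\end{equation}
then $\E\Lmax\le C_0R\,p_1/n$ and $\E\Lave\le C_0R\,(p_1-k)/n$.
\end{theorem}

\section{Related Work and Our Contributions}\label{sec:related}

Non-asymptotic rates for CCA were obtained by \citet{gao15,gao17} under sparsity and by \citet{caizhang} without it. The last two papers separate $p_1$ from $p_2$ when $\lambda_{k+1}=0$. \citet{mali} allowed arbitrary residual correlations and found the factor $R$. Theirs is the only earlier proof of their theorem that we know of; our references to it follow the arXiv version. Asymptotic results on the canonical variables are due to \citet{anderson99} in fixed dimensions, and to \citet{bg} in proportional dimensions with finitely many nonzero correlations.

\subsection{A shorter proof}

Ma and Li expand the coupled estimating equations for the two sets of loadings around their population values. They control four remainder matrices through a preliminary application of Wedin's theorem, and invert the linear part by norm inequalities for Hadamard products. The ranges $\lambda_k\ge1/2$ and $\lambda_k<1/2$ are treated separately. In the first, $R$ comes out of an entrywise variance calculation, followed by the Hanson--Wright inequality and a covering argument. The further argument that improves $p_1$ to $p_1-k$ is omitted there.

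Our proof replaces these steps with two observations.
\begin{enumerate}
\item When CCA is written in terms of the fitted and residual sums of squares in the regression of $x$ on $y$, the error satisfies the exact equation \eqref{eq:stein}. After a rescaling, the linear map in this equation is the identity minus a contraction.
\item The right-hand side depends on the estimator, but it involves the trailing variables only through two projectors of rank at most $2k$. Each projector is independent of the Gaussian matrix that it multiplies.
\end{enumerate}
The dimension $p_2$ then enters only through the event that the sample preserves the gap, and one calculation serves for both losses.

Several ingredients are borrowed. The reduction to standard form and the bound on the loss by a block of $\hP$ are as in \citet{mali}. Working from the estimating equations follows that paper and \citet{anderson99}. The regression form of CCA is classical \citep[Chapter 12]{anderson03}, and regression ideas also appear in \citet{gao17} and \citet{caizhang}. \citet{bg} exploit the independence of the signal and noise coordinates. Bounding the solution of a Sylvester equation by the triangle inequality goes back to \citet{dk}; see \citet{li} for relative gaps and \citet{gtv} for matrix pairs. Our contribution is to choose the equation so that these elementary devices lose only a constant.

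\subsection{Sharper upper bounds}

\paragraph{Example 1: $\lambda_k=1$.}
Here the loss is zero, while the bound of Ma and Li is positive. In their Section 3.2 they ask for an improved theorem that covers this case. Theorem~\ref{thm:extra} is one, since its bounds are proportional to $1-\lambda_k^2$.

\paragraph{Example 2: the minimax regime.}
Corollary 2.3 of \citet{mali} shows that $Rp_1/n$ is the minimax rate when $p_1,p_2\ge 2k\vee C\log n$ and $n\ge Cm(1+p_2/p_1)/(\Delta^2d_k^2d_{k+1}^2)$. By Theorem~\ref{thm:extra}, the risk of sample CCA is already $O(Rp_1/n)$ for $n\ge Cm/\Delta^2$. Their minimax lower bound is a separate result, which we neither use nor reprove.

\section{Proof of Upper Bound}\label{sec:proof}

Both losses vanish if $k=p_1$, so assume $k<p_1$. Since $\Delta>0$, we have $k\le p_2$ and $d_{k+1}>0$.

\subsection{Linear Invariance and the Regression Form}

Invertible linear transformations of $x$ and of $y$ change neither the population nor the sample canonical variables. After whitening both vectors and rotating them by the singular vectors of their cross-covariance, we may therefore assume that $\Sigma_x=I_{p_1}$, $\Sigma_y=I_{p_2}$, and $\Sigma_{xy}$ is rectangular diagonal with entries $\lambda_i$.

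Let $X$ and $Y$ be the $n\times p_1$ and $n\times p_2$ data matrices divided by $\sqrt n$. Their joint law can be realized as follows. Take an $n\times m$ matrix $G=[Y,Z]$ with independent $N(0,1/n)$ entries, denote the columns of $Y$ and $Z$ by $\mathbf y_i$ and $\mathbf z_i$, and let $X$ have columns
\[
\mathbf x_i=\lambda_i\mathbf y_i+d_i\mathbf z_i,\qquad 1\le i\le p_1,
\]
where $\mathbf y_i:=0$ for $i>p_2$. Put $\Lambda=\diag(\lambda_i)_{i\le p_1}$ and $D=\diag(d_i)_{i\le p_1}$. On a matrix, the subscript $1$ selects the indices $i\le k$, and the subscript $2$ selects $k<i\le p_1$. Thus
\[
X=[X_1,X_2],\qquad X_1=Y_1\Lambda_1+Z_1D_1,\qquad X_2=Y_2\Lambda_2+Z_2D_2 .
\]
Let $P$ be the orthogonal projector onto the column space of $Y$, and let $P^\perp=I_n-P$. Then \eqref{eq:cca} reads
\begin{equation}\label{eq:eig}
X^\top PX\hP=X^\top X\hP\hL^2,\qquad (X\hP)^\top X\hP=I_k .
\end{equation}

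\subsection{Basic bounds}

Let $\sigma_-$ and $\sigma_+$ be the smallest and largest singular values of $G$, which are almost surely positive. Set
\[
\kappa=\sigma_+/\sigma_-,\qquad \varepsilon=\|G^\top G-I_m\|,\qquad \rho(u)=\|PXu\|/\|Xu\| .
\]

\begin{lemma}\label{lem:basic}
For every unit vector $u\in\R^{p_1}$,
\begin{equation}\label{eq:iso}
\sigma_-\le\|Xu\|\le\sigma_+,\qquad \sigma_-\|Du\|\le\|P^\perp Xu\|\le\sigma_+\|Du\| .
\end{equation}
Moreover $1-\hl_k^2\le\kappa^2d_k^2$. If $\varepsilon\le\Delta/8$, then
\begin{equation}\label{eq:good}
\tfrac12\le\sigma_-\le\sigma_+\le2,\qquad \hl_k\ge\lambda_k-\tfrac\Delta4,\qquad
\|PX_2v\|\le\big(\lambda_{k+1}+\tfrac\Delta4\big)\|X_2v\|\ \text{ for all }v .
\end{equation}
\end{lemma}

\begin{proof}
We have $Xu=G\binom{\Sigma_{xy}^\top u}{Du}$, the image under $G$ of a unit vector. Also $\|P^\perp Xu\|=\min_w\big\|G\binom{w}{Du}\big\|$. These two facts give \eqref{eq:iso}.

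For a unit vector $w\in\R^{p_2}$, the inner product $\langle Xu,Yw\rangle$ is within $\varepsilon$ of $u^\top\Sigma_{xy}w$, and $\|Xu\|\|Yw\|$ is within $\varepsilon$ of $1$. The cosine of the angle between $Xu$ and $Yw$ has modulus at most $1$, so it is within $\varepsilon$ of $\langle Xu,Yw\rangle$, and hence within $2\varepsilon$ of $u^\top\Sigma_{xy}w$. Maximizing over $w$ gives
\begin{equation}\label{eq:rho}
\big|\rho(u)-\|\Lambda u\|\big|\le2\varepsilon .
\end{equation}
By the Courant--Fischer principle, $\hl_k\ge\min\rho(u)$, the minimum being over unit vectors supported on the first $k$ coordinates. For these vectors, \eqref{eq:iso} gives $1-\rho(u)^2\le\kappa^2d_k^2$ and \eqref{eq:rho} gives $\rho(u)\ge\lambda_k-2\varepsilon$. For unit vectors supported on the other coordinates, \eqref{eq:rho} gives $\rho(u)\le\lambda_{k+1}+2\varepsilon$. Finally, $|\sigma_\pm^2-1|\le\varepsilon$.
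\end{proof}

Let $\hP^u$ consist of the first $k$ rows of $\hP$, and $\hP^l$ of the remaining rows. The population loadings span the first $k$ coordinates, so the nonzero $\sin\theta_i$ are the nonzero singular values of $\hP^l(\hP^\top\hP)^{-1/2}$. Since $X\hP$ has orthonormal columns, \eqref{eq:iso} places the singular values of $\hP$ in $[1/\sigma_+,1/\sigma_-]$. Hence
\begin{equation}\label{eq:loss}
\Lmax\le\sigma_+^2\|\hP^l\|^2,\qquad \Lave\le\sigma_+^2\|\hP^l\|_F^2/k .
\end{equation}

\subsection{Upper bound of $\nb{\hP^l}$}

Let $\Pi$ and $\Pi'$ be the orthogonal projectors onto the column spaces of $[X_1,PX_1]$ and $X_1$, respectively. The following deterministic lemma is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
If \eqref{eq:good} holds, then
\[
\nb{\hP^l}\lesssim\frac{d_kd_{k+1}}{\Delta}\Big(\nb{Z_2^\top\Pi}+\nb{Y_2^\top\Pi'}\Big).
\]
\end{lemma}

\subsection{Upper bounds of risks}

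We use one standard fact; see \citet[Theorem II.13]{ds} or \citet[Corollary 5.35]{vershynin}.

\begin{lemma}\label{lem:gauss}
Let $A$ be an $N\times r$ matrix with independent $N(0,1)$ entries, where $N\ge r$, and let $s\ge0$. With probability at least $1-2e^{-s^2/2}$, all singular values of $A$ lie within $\sqrt r+s$ of $\sqrt N$.
\end{lemma}

Integrating the tail gives $\E\|A\|^2\lesssim N+r$, which by transposition holds for all $N$ and $r$. Taking $A=\sqrt n\,G$ and $s=\sqrt n\,\eta/6$ gives
\begin{equation}\label{eq:tail}
\Prob(\varepsilon>\eta)\le2e^{-n\eta^2/72}\qquad\text{if }0<\eta\le1\text{ and }n\eta^2\ge36m .
\end{equation}

The projector $\Pi$ is a function of $(Y,Z_1)$, so it is independent of $Z_2$. Condition on $\Pi$ and write $\Pi=QQ^\top$, where $Q$ has $r\le2k$ orthonormal columns. Then $Z_2^\top\Pi$ has the same norms as $Z_2^\top Q$, a $(p_1-k)\times r$ matrix with independent $N(0,1/n)$ entries. Likewise, $\Pi'$ is a function of $(Y_1,Z_1)$, so it is independent of $Y_2$. The same description therefore applies to $Y_2^\top\Pi'$, except that some rows are zero if $p_1>p_2$. For either matrix $\Gamma\in\{Z_2^\top\Pi,\,Y_2^\top\Pi'\}$ we conclude that
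\[
\E\|\Gamma\|^2\lesssim p_1/n,\qquad \E\|\Gamma\|_F^2\le2k(p_1-k)/n .
\]
Let $\mathcal A$ be the event \eqref{eq:good}. By \eqref{eq:loss} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:risk}
\E[\Lmax\mathbf 1_{\mathcal A}]\lesssim R\,\frac{p_1}{n},\qquad
\E[\Lave\mathbf 1_{\mathcal A}]\lesssim R\,\frac{p_1-k}{n}.
\end{equation}
The losses are at most $1$, so it remains to check that $\Prob(\mathcal A^c)\lesssim m^2/(n\Delta^2)^2$. This is trivial if $n(\Delta/8)^2<36m$. Otherwise, Lemma~\ref{lem:basic} and \eqref{eq:tail} give
\[
\Prob(\mathcal A^c)\le\Prob(\varepsilon>\Delta/8)\le2e^{-n\Delta^2/4608}\lesssim(n\Delta^2)^{-2}.
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of the key lemma}\label{sec:key}

Assume \eqref{eq:good}, and put
\[
a=\hl_k,\qquad b=\lambda_{k+1}+\frac\Delta4,\qquad T=\hL^{-2}-I_k,\qquad t=\|T\|=\frac{1-a^2}{a^2}.
\]
Then $\lambda_{k+1}<b<a\le1$ and $a-b\ge\Delta/2$. Also $\|X\|\le2$ and $\|\hP\|\le2$, and Lemma~\ref{lem:basic} gives $t\le16d_k^2/a^2$.

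\medskip\noindent\textbf{Step 1. Estimating equation.}
Multiply the first identity in \eqref{eq:eig} on the right by $\hL^{-2}$ and subtract $X^\top PX\hP$. This gives $X^\top P^\perp X\hP=X^\top PX\hP T$. Keep the last $p_1-k$ rows and substitute $X\hP=X_1\hP^u+X_2\hP^l$ to get
\begin{equation}\label{eq:stein}
E\hP^l-H\hP^lT=X_2^\top V,
\end{equation}
where
\[
E=X_2^\top P^\perp X_2,\qquad H=X_2^\top PX_2,\qquad V=PX_1\hP^uT-P^\perp X_1\hP^u .
\]

\medskip\noindent\textbf{Step 2. Contraction.}
By \eqref{eq:iso}, $E\succeq D_2^2/4\succeq d_{k+1}^2I/4$. Hence
\begin{equation}\label{eq:E}
\|E^{-1/2}D_2\|\le2,\qquad \|E^{-1/2}\|\le2/d_{k+1}.
\end{equation}
The last part of \eqref{eq:good} says that $H\preceq b^2(H+E)$, so $K=E^{-1/2}HE^{-1/2}$ has norm at most $b^2/(1-b^2)$. In terms of $W=E^{1/2}\hP^l$, equation \eqref{eq:stein} is $W-KWT=E^{-1/2}X_2^\top V$. Moreover,
\[
1-\|K\|\|T\|\ge1-\frac{b^2(1-a^2)}{(1-b^2)a^2}=\frac{(a-b)(a+b)}{a^2(1-b^2)}\ge\frac{\Delta}{2a\,d_{k+1}^2}.
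\]
The triangle inequality gives $(1-\|K\|\|T\|)\nb W\le\nb{E^{-1/2}X_2^\top V}$, and therefore
\begin{equation}\label{eq:contr}
\nb{\hP^l}\le\frac{2}{d_{k+1}}\nb{W}\le\frac{4a\,d_{k+1}}{\Delta}\,\nb{E^{-1/2}X_2^\top V}.
\end{equation}

\medskip\noindent\textbf{Step 3. The right-hand side.}
By \eqref{eq:eig}, the columns of $PX\hP$ are orthogonal with lengths $\hl_1,\dots,\hl_k$. Thus $\|PX\hP T\|=\max_{j\le k}(\hl_j^{-1}-\hl_j)=at$. Next, $\|PX_2\hP^l\|\le4b$ by \eqref{eq:good}, and $\|P^\perp X_1\hP^u\|\le4d_k$ by \eqref{eq:iso}. Since $PX_1\hP^u=PX\hP-PX_2\hP^l$,
\[
\|V\|\le at+4bt+4d_k\le 80d_k^2/a+4d_k\le84\,d_k/a .
\]
From the definition of $V$ we have $V=\Pi V$. Since $PY_2=Y_2$, we also have $Y_2^\top V=Y_2^\top X_1\hP^uT$. Substituting $X_2=Z_2D_2+Y_2\Lambda_2$ therefore yields
\[
X_2^\top V=D_2\,(Z_2^\top\Pi)\,V+\Lambda_2\,(Y_2^\top\Pi')\,X_1\hP^uT .
\]
By \eqref{eq:E},
\[
\nb{E^{-1/2}X_2^\top V}\le2\|V\|\,\nb{Z_2^\top\Pi}+\frac{8\lambda_{k+1}t}{d_{k+1}}\,\nb{Y_2^\top\Pi'}
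\le\frac{168\,d_k}{a}\Big(\nb{Z_2^\top\Pi}+\nb{Y_2^\top\Pi'}\Big),
\]
where the last step uses $t\le16d_k^2/a^2$, $\lambda_{k+1}\le a$ and $d_k\le d_{k+1}$. On inserting this in \eqref{eq:contr}, the factor $a$ cancels and Lemma~\ref{lem:key} follows.\qed

\section{Removing the Remainder: Proof of Theorem~\ref{thm:extra}}\label{sec:extra}

We keep the setting of Section~\ref{sec:proof} and the estimate \eqref{eq:risk}, and treat $\mathcal A^c$ more carefully. Assume $n\ge40m$. Define the relative gap $g=\Delta/d_{k+1}^2$. Then $0<g\le1$ and $Rg^2=d_k^2/d_{k+1}^2$.

\medskip\noindent\textbf{Step 1. A bound for every sample.}
Let $u$ be a unit vector in the column space of $\hP$, and let $u^l$ be its last $p_1-k$ coordinates. By \eqref{eq:eig}, $\rho(u)\ge\hl_k$. Lemma~\ref{lem:basic} then gives
\[
\sigma_-d_{k+1}\|u^l\|\le\|P^\perp Xu\|\le(1-\hl_k^2)^{1/2}\|Xu\|\le\kappa d_k\sigma_+ .
\]
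Maximizing over $u$, we obtain $\Lmax\le\kappa^4Rg^2$.

\medskip\noindent\textbf{Step 2. Moments of $\kappa$.}
The usual net argument shows that $\E\kappa^8\lesssim1$. Indeed, let $0<\tau\le1/16$. The unit sphere of $\R^m$ has a $\tau^2$-net with at most $(1+2/\tau^2)^m\le\tau^{-3m}$ points \citep[Lemma 5.2]{vershynin}. If $\kappa>\tau^{-2}$ and $\sigma_+\le1/\tau$, then $\sigma_-<\tau$, so $\|Gv\|\le2\tau$ for some $v$ in the net. For a fixed unit vector $v$, the Chernoff bound $\Prob(\chi_n^2\le ns^2)\le(\sqrt e\,s)^n$ shows that this has probability at most $(4\tau)^n\le\tau^{n/2}$. With Lemma~\ref{lem:gauss},
\[
\Prob(\kappa>\tau^{-2})\le2e^{-(1/\tau-2)^2/2}+\tau^{n/2-3m}\lesssim\tau^{17},
\]
and the moment bound follows by integration.

In particular $\E\Lmax\lesssim Rg^2$. If $n(g/24)^2<36m$, this is $\lesssim Rm/n$, which is the first claim of the theorem. From now on assume $n(g/24)^2\ge36m$, as \eqref{eq:size} guarantees for $C=36\cdot24^2$. It suffices to prove the last two claims under this assumption, since they imply the first.

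\medskip\noindent\textbf{Step 3. The event $\mathcal A$ holds whenever $\varepsilon\le g/24$.}
If $\lambda_{k+1}\le1/2$, then $g/24\le\Delta/8$ and Lemma~\ref{lem:basic} applies. Suppose $\lambda_{k+1}>1/2$. As $\varepsilon\le1/24$, the bounds on $\sigma_\pm$ in \eqref{eq:good} hold, and $\kappa^2\le1+3\varepsilon$. Also $3\varepsilon d_k^2\le3\varepsilon d_{k+1}^2\le\Delta/8$. For unit vectors $u$ supported on the last $p_1-k$ coordinates, Lemma~\ref{lem:basic} therefore gives
\[
\lambda_k^2-\hl_k^2\le(\kappa^2-1)d_k^2\le\frac\Delta8,\qquad
\rho(u)^2-\lambda_{k+1}^2\le(1-\kappa^{-2})d_{k+1}^2\le\frac\Delta8 .
\]
Dividing by $\lambda_k+\hl_k$ and $\rho(u)+\lambda_{k+1}$ respectively, both of which exceed $1/2$, we get the rest of \eqref{eq:good}.

\medskip\noindent\textbf{Step 4. Conclusion.}
By Steps 1--3, the Cauchy--Schwarz inequality and \eqref{eq:tail}, there is a universal $c>0$ such that
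\[
\E[\Lave\mathbf 1_{\mathcal A^c}]\le\E[\Lmax\mathbf 1_{\mathcal A^c}]\le Rg^2\,(\E\kappa^8)^{1/2}\,\Prob(\varepsilon>g/24)^{1/2}\lesssim Rg^2e^{-cng^2}\lesssim\frac Rn .
\]
Since $p_1-k\ge1$, adding \eqref{eq:risk} completes the proof.\qed

\end{document}
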